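\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\q}{\mathbb{Q}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title[Rigidity of Convex Hypersurfaces]
{Rigidity and Non-Rigidity of Convex Hypersurfaces in Products of Einstein Manifolds with a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Cohn-Vossen rigidity problem for compact strictly convex hypersurfaces of $Y^n\times\R$, where $Y$ is any complete simply connected Einstein manifold of dimension $n\ge3$. No condition is imposed on the competing isometric immersion. The induced metric determines $Y$ among Einstein manifolds with the same Einstein constant. It also determines the immersion up to congruence, apart from one explicit construction, which uses a static Killing field and two functions of one variable. We find exactly which $Y$ admit this exception. Rigidity always holds if $Y$ is Ricci-flat, K\"ahler, or a symmetric space of nonconstant curvature. It fails in $\h^n\times\R$ and $\s^n\times\R$ for every $n\ge 3$: these spaces contain isometric analytic convex spheres whose images are not congruent.
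\end{abstract}

\maketitle

\section{Introduction}

An ovaloid of $\R^3$ is determined by its first fundamental form up to a rigid motion. This is the Cohn-Vossen Theorem \cite{CV}, whose best known proof is an integral formula of Herglotz \cite{He}. To discuss its extensions, call two immersions \emph{congruent} if they differ by an isometry between the ambient spaces. Call an isometric immersion \emph{rigid} if it is congruent to every isometric immersion of the same manifold into the same space. A hypersurface is \emph{strictly convex} if its second fundamental form is positive definite for a suitable unit normal.

Compact strictly convex hypersurfaces are rigid in all space forms; see Sacksteder \cite{Sa}, do Carmo and Warner \cite{dCW}, de Andrade and de Lima \cite{AL}, and the survey \cite{dL2}. Much less is known when the ambient curvature is not constant. There are local theorems for complex projective spaces, such as that of Suh and Takagi \cite{ST}, and non-rigid convex surfaces in warped products, found by Li and Wang \cite{LW}. Recently, Jimenez and Tojeiro \cite{JT} began the study of the deformable hypersurfaces of $\h^k\times\s^{n-k+1}$.

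For products with a line, the available rigidity theorems assume that the competing immersion preserves extrinsic data. Rosenberg and Tribuzy \cite{RT} considered convex surfaces in $\h^2\times\R$, $\s^2\times\R$ and related spaces. They excluded continuous deformations that preserve the extrinsic curvature everywhere and the mean curvature at three points. For $n\ge3$, de Lima \cite{dL} considered complete strictly convex hypersurfaces of $\h^n\times\R$ and $\s^n\times\R$ whose height function has a critical point. Using Daniel's fundamental theorem \cite{Da}, he proved that they are rigid among the isometric immersions with the same extrinsic curvature. This hypothesis forces the second fundamental forms to agree. Thus it remained to decide what the metric alone determines, and what happens when the base is not a space form.

We answer both questions for compact hypersurfaces over an arbitrary Einstein base. The base need not be homogeneous, and its curvature may have any sign. Throughout, $Y^n$ denotes a complete simply connected Einstein manifold with metric $h$, where $n\ge3$ and $\operatorname{Ric}=\lambda h$.

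The answer involves one exceptional construction. A Killing field $K\not\equiv0$ of $Y$ is \emph{static} if $K^\flat\wedge dK^\flat=0$. Write $w=|K|$, and let $\varphi_s$ be the flow of $K$.

\begin{definition}\label{def}
Let $f=(F,t):M^n\to Y\times\R$ be a hypersurface and $K$ a static Killing field. Suppose that there are smooth functions $u,v$ on $M$, and smooth functions $a,b$ of one variable with positive derivatives, such that
\begin{equation}\label{eq-model}
F^*K^\flat=w^2(du+dv),\qquad t=a(u)-b(v),\qquad w^2=a'(u)\,b'(v),
\end{equation}
where $w$ is evaluated along $F$. Then
\[
g=(G,\tau):=\bigl(\varphi_{-2v}\circ F,\ a(u)+b(v)\bigr)
\]
is called a \emph{static partner} of $f$.
\end{definition}

A static partner induces the same metric as $f$, because
\[
G^*h-F^*h=-4w^2\,du\,dv=-4a'(u)b'(v)\,du\,dv=dt^2-d\tau^2 .
\]
The shift along a Killing field is in the spirit of Bour's deformation of helicoidal surfaces \cite{Bo}. For a base of constant curvature it should be compared with \cite{JT}, and in that case we do not claim the local construction as new. Our main result says that, globally and over any Einstein base, nothing else can happen.

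\begin{theorem}\label{th1}
Let $Y^n$ and $\widetilde Y^n$ $(n\ge3)$ be complete simply connected Einstein manifolds with the same Einstein constant $\lambda$. Let $f:M^n\to Y\times\R$ be a compact connected strictly convex hypersurface, and let $g:M^n\to\widetilde Y\times\R$ be any isometric immersion. Then $\widetilde Y$ is isometric to $Y$, and exactly one of the following holds:
\begin{itemize}
\item[\rm a)] $g$ is congruent to $f$.
\item[\rm b)] $\lambda\ne0$, and $g$ is congruent to a static partner of $f$.
\end{itemize}
\end{theorem}

The next result identifies the bases over which alternative (b) occurs.

\begin{theorem}\label{th2}
The following assertions are equivalent:
\begin{itemize}
\item[\rm a)] $Y\times\R$ has a compact connected strictly convex hypersurface which is not rigid.
\item[\rm b)] $Y\times\R$ contains two isometric, embedded, real analytic, strictly convex spheres such that no ambient isometry takes one onto the other.
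\item[\rm c)] There are a static Killing field $K$ and a point $y_0\in Y$ at which $K\ne0$, $\nabla K=0$, and every plane containing $K$ has nonzero sectional curvature.
\end{itemize}
\end{theorem}

Condition (c) is very restrictive, so the Cohn-Vossen Theorem holds without exceptions in a large class of spaces.

\begin{corollary}[Cohn-Vossen type theorem]\label{cor1}
Every compact connected strictly convex hypersurface of $Y\times\R$ is rigid if the Einstein manifold $Y$ is Ricci-flat, is K\"ahler, is a symmetric space of nonconstant curvature, or has no totally geodesic hypersurface.
\end{corollary}

On the other hand, (c) holds in the spaces considered in \cite{dL}. Let $\q^n_\epsilon$ be $\h^n$ for $\epsilon=-1$ and $\s^n$ for $\epsilon=1$. Given a geodesic $\gamma$ of $\q^n_\epsilon$, let $d$ be the distance to $\gamma$ and $x$ the arc length parameter of the nearest point of $\gamma$. Put $w=\cosh d$ or $w=\cos d$, respectively. (In the sphere, $x$ is an angular coordinate on $\{w>0\}$.)

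\begin{corollary}\label{cor2}
A compact connected strictly convex hypersurface of $\q^n_\epsilon\times\R$ $(n\ge3)$ fails to be rigid if and only if, for some geodesic $\gamma$, it satisfies
\[
x=u+v,\qquad t=a(u)-b(v),\qquad w^2=a'(u)b'(v),
\]
with $u,v,a,b$ as in Definition \ref{def}. Such a hypersurface is invariant under the group $SO(n-1)$ of rotations about $\gamma\times\R$. For each $n\ge3$ and $\epsilon=\pm1$, there are isometric strictly convex spheres in $\q^n_\epsilon\times\R$ with non-congruent images.
\end{corollary}

In particular, the restriction on the competing immersion in \cite{dL} cannot simply be dropped. For compact hypersurfaces, it is unnecessary outside an explicit family of symmetric ones.

The proof of Theorem \ref{th1} rests on the difference of the two height functions. If $f$ and $g$ are not congruent, this difference is a Morse function with two critical points. Its level sets project to isometric hypersurfaces of the two bases. On them we find an integral formula of Herglotz type, in which the height takes the place of the distance from an origin. The formula produces a one-parameter family of isometries of the base, which we show to be generated by a static Killing field. Herglotz formulas for the second symmetric function of the principal curvatures were used in space forms by Guan and Shen \cite{GS}. Ours is also related to the uniqueness theorem of Belasco and Ohanian for the thin sandwich problem of general relativity \cite{BOh}.

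Section \ref{sec2} contains notation and three auxiliary lemmas. Theorem \ref{th1} is proved in Section \ref{sec3}. Theorem \ref{th2} and the corollaries are proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

All manifolds and maps are smooth, and $M$ has no boundary. We identify symmetric bilinear forms on $TM$ with self-adjoint operators.

\subsection{Hypersurfaces in product spaces}
Let $f=(F,t):M^n\to Y\times\R$ be an isometric immersion, with unit normal $N$ and second fundamental form $A$. Set $T=\grad t$ and $\theta=\langle N,\partial_t\rangle$. Since $\partial_t=T+\theta N$ is parallel,
\begin{equation}\label{eq-T}
|T|^2+\theta^2=1,\qquad \Hess t=\theta A,\qquad \grad\theta=-AT .
\end{equation}
The form $F^*h=\langle\,,\rangle-dt^2$ is positive definite where $\theta\ne0$, and has kernel $\R T$ where $\theta=0$. The Gauss equation reads
\begin{equation}\label{eq-gauss}
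R^M=F^*R^Y+A\wedge A .
\end{equation}
Here $\wedge$ is the symmetric Kulkarni--Nomizu product, normalized so that the sectional term of $A\wedge A$ is $A(X,X)A(X',X')-A(X,X')^2$.

We use the following standard consequence of Morse theory \cite{Mi}. If all critical points of a function on a compact connected $M^n$ have definite Hessian, then there are exactly two of them, $M$ is homeomorphic to $\s^n$, and the regular levels are diffeomorphic to $\s^{n-1}$. By \eqref{eq-T}, this applies to the height of a compact connected strictly convex hypersurface. So such an $M$ is simply connected.

\begin{lemma}\label{lem-uc}
Let $f,g:M^n\to\overline M^{n+1}$ $(n\ge3)$ be isometric immersions of a connected manifold, with $f$ strictly convex. If they agree on a nonempty open set, then $f=g$.
\end{lemma}

\begin{proof}
The set where the $2$-jets agree is closed and nonempty. Near a point of this set, orient $g$ so that the normals agree at the point, and let $B$ be its second fundamental form. Let $e$ be the difference of the $1$-jets in fixed charts. The Gauss equations give $(A-B)\wedge(A+B)=O(|e|)$.

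For $C$ positive definite, the map $D\mapsto D\wedge C$ is injective. Indeed, if $D\wedge C=0$, the eigenvalues of $D$ with respect to $C$ satisfy $d_i+d_j=0$ for all $i\neq j$, and $n\ge3$. Hence $A-B=O(|e|)$. The Gauss formula now bounds the derivatives of $e$ by a multiple of $|e|$, so $e$ vanishes near the point by Gronwall's inequality. Thus the set is also open.
\end{proof}

\subsection{A Lorentzian form}
For symmetric bilinear forms $C,D$ on a Euclidean space of dimension at least two, set
\[
\beta(C,D)=\tr C\,\tr D-\langle C,D\rangle .
\]
This form is positive on the inner product itself and negative definite on its orthogonal complement, the traceless forms. Therefore
\[
\Gamma=\{C:\ \beta(C,C)>0,\ \tr C>0\}
\]
is a convex cone. It contains the positive definite forms, and
\begin{equation}\label{eq-lorentz}
C\in\Gamma,\quad \beta(D,C)=0,\quad D\ne0\qquad\Longrightarrow\qquad\beta(D,D)<0 .
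\end{equation}

Let $E$ be a vector space of dimension $n\ge3$, with a positive semi-definite form $h_0$ of rank at least $n-1$. Call a hyperplane $\Pi\subset E$ \emph{admissible} if $h_0|_\Pi$ is definite. Let $\beta_\Pi(C,D)$ be the value of $\beta$ on $C|_\Pi$ and $D|_\Pi$, computed with $h_0|_\Pi$. The next lemma is a variant of the equality case in Alexandrov's inequality for mixed discriminants \cite{Al}, allowing $h_0$ to be degenerate.

\begin{lemma}\label{lem-alg}
If $C$ is positive definite and $\beta_\Pi(D,C)=0$ for every admissible $\Pi$, then $D=0$.
\end{lemma}

\begin{proof}
Let $\Det$ be the symmetric $n$-linear form obtained by polarizing the determinant in a fixed basis. Call a nonzero covector $l$ admissible if $\Pi=\ker l$ is. Using a basis adapted to $\Pi$, one sees that
\[
\Det(C_1,C_2,l^2,h_0,\dots,h_0)=c(l)\,\beta_\Pi(C_1,C_2),\qquad c(l)>0 .
\]
The admissible covectors form a dense open set, so their squares span all symmetric forms. The hypothesis therefore gives $\Det(D,C,D,h_0,\dots,h_0)=0$.

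Let $l_1$ be any admissible covector, scaled so that $C-l_1^2$ is positive definite. Then $C=\sum_j l_j^2$ with all $l_j$ admissible, and
\[
0=\sum_j c(l_j)\,\beta_{\ker l_j}(D,D).
\]
By \eqref{eq-lorentz}, $D$ vanishes on $\ker l_1$. As $l_1$ was arbitrary, $D=0$.
\end{proof}

We apply this with $E=T_xM$ and $h_0=F^*h$. The double trace of $R^Y$ over any hyperplane of $TY$ is $(n-2)\lambda$. So, for admissible $\Pi$, equation \eqref{eq-gauss} yields
\begin{equation}\label{eq-ham}
\operatorname{scal}_\Pi R^M=(n-2)\lambda+\beta_\Pi(A,A),
\end{equation}
where $\operatorname{scal}_\Pi$ is the double trace over $\Pi$ with respect to $F^*h$.

\subsection{Einstein manifolds and Killing fields}
Einstein metrics are real analytic \cite{DK}, and hence so are their Killing fields. For complete simply connected analytic manifolds, a linear isometry of tangent spaces that preserves the curvature tensor and all its covariant derivatives is the differential of a global isometry. In particular, isometries between connected open subsets extend globally \cite[Ch.~VI, \S\S6--7]{KN}. This gives the following well known uniqueness property (cf.~\cite{Ko}).

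\begin{lemma}\label{lem-cauchy}
Let $Y,\widetilde Y$ be as in Theorem \ref{th1}. Let $F:\Sigma^{n-1}\to Y$ and $G:\Sigma^{n-1}\to\widetilde Y$ be isometric immersions of a connected manifold, having the same second fundamental form with respect to unit normals $\eta,\tilde\eta$. Then there is a unique isometry $\Phi:Y\to\widetilde Y$ with $G=\Phi\circ F$ and $\tilde\eta=d\Phi(\eta)$.
\end{lemma}

\begin{proof}
Near a point of $\Sigma$, write both metrics in Gaussian form $ds^2+\sigma_s$. The tangential Einstein equations express $\partial_s^2\sigma_s$ through $\partial_s\sigma_s$, $\sigma_s$ and its tangential derivatives. So the two metrics agree to infinite order at $s=0$. Hence some isometry $\Phi$ matches the $1$-jets and normals of $F$ and $G$ at the point. Along any curve of $\Sigma$, the positions and frames of $\Phi\circ F$ and $G$ solve the same Gauss--Weingarten equations, so they coincide.
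\end{proof}

Let $K\not\equiv0$ be a Killing field of $Y$ and $w=|K|$. Recall that $dK^\flat=2\nabla K$ and $\iota_KdK^\flat=-dw^2$. We need four standard facts.

\begin{itemize}
\item[(K1)] The $(n-3)$-form $*(K^\flat\wedge dK^\flat)$ is closed. Indeed, since $\nabla_X\nabla K=R(X,K)$, the divergence of $K^\flat\wedge dK^\flat$ is a multiple of $K^\flat\wedge\operatorname{Ric}(K,\cdot)=0$.
\item[(K2)] The components of the zero set of $K$ are submanifolds of codimension at least two, with tangent spaces $\ker\nabla K$.
\item[(K3)] Suppose that $dK^\flat$ or $K^\flat\wedge dK^\flat$ vanishes at the points of a hypersurface transversal to $K$. Then it vanishes on $Y$, since it is analytic and invariant under the flow of $K$.
\item[(K4)] If $K$ is static then, where $w\neq0$, the leaves of $K^\perp$ are totally geodesic and
\begin{equation}\label{eq-static}
dK^\flat=d\log w^2\wedge K^\flat,\qquad d(K^\flat/w^2)=0,\qquad \Delta\log w=-\lambda .
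\end{equation}
The last identity follows from the first and $\frac12\Delta w^2=|\nabla K|^2-\lambda w^2$.
\end{itemize}

\section{Rigidity of Hypersurfaces in $Y\times\R$}\label{sec3}

Let $f=(F,t)$ and $g=(G,\tau)$ be as in Theorem \ref{th1}. In Lemmas \ref{lem-crit}--\ref{lem-all} \emph{we assume that they are not congruent}. Denote by $\tilde h$ the metric of $\widetilde Y$, and by $\widetilde N,B,S,\vartheta$ the objects of $g$ corresponding to $N,A,T,\theta$. We fix $N$ so that $A$ is positive definite. Set
\[
P=t+\tau,\qquad Q=t-\tau .
\]
Equality of the induced metrics means that
\begin{equation}\label{eq-PQ}
G^*\tilde h-F^*h=dP\,dQ .
\end{equation}

\begin{lemma}\label{lem-crit}
At a critical point of $Q$, the normal $\widetilde N$ can be chosen so that $B=A$, and then $\vartheta=-\theta\ne0$. At a critical point of $P$, it can be chosen so that $B=A$, and then $\vartheta=\theta\ne0$.
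\end{lemma}

\begin{proof}
The second assertion follows from the first by replacing $\tau$ with $-\tau$. At a critical point $x_0$ of $Q$ we have $T=S$, $\theta^2=\vartheta^2$ and $F^*h=G^*\tilde h=:h_0$. Let $H=h_0^{-1}$ if $\theta\neq0$, and $H=T\otimes T$ if $\theta=0$. The Ricci-type contractions of $F^*R^Y$ and $G^*R^{\widetilde Y}$ with $H$ agree: both equal $\lambda h_0$ in the first case and $0$ in the second. By \eqref{eq-gauss},
\[
\tr(HB)\,B-BHB=\tr(HA)\,A-AHA .
\]
The right side is positive on every $X\notin\ker h_0$. The left side is nonpositive on every $X$ with $B(X,X)=0$. Thus $B(X,X)\ne0$ on the connected dense set $T_{x_0}M\setminus\ker h_0$, and we can choose $\widetilde N$ so that $B\geq0$. By \eqref{eq-ham}, $\beta_\Pi(A-B,A+B)=0$ for all admissible $\Pi$. Lemma \ref{lem-alg} gives $B=A$ at $x_0$.

Suppose now that $\theta=\vartheta$ at $x_0$. By Lemma \ref{lem-alg}, there are finitely many admissible hyperplanes $\Pi_j$ such that $D\mapsto(\beta_{\Pi_j}(D,A+B))_j$ is injective at $x_0$. Extend them to hyperplane fields. The forms $F^*h$ and $G^*\tilde h$ differ by $O(|T-S|)$, so \eqref{eq-ham} gives $\beta_{\Pi_j}(A-B,A+B)=O(|T-S|)$ near $x_0$. Therefore $A-B=O(|T-S|)$ there.

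By \eqref{eq-T}, the derivatives of $T-S$ and $\theta-\vartheta$ are then $O(|T-S|+|\theta-\vartheta|)$. Gronwall's inequality shows that $T=S$ near $x_0$. Since $\grad\theta\ne0$ wherever $\theta=0$, there is a connected open set on which $\theta\neq0$, $Q$ is constant and $F$ is injective. On its image, $G\circ F^{-1}$ is a local isometry, which extends to an isometry $Y\to\widetilde Y$. So $f$ and $g$ are congruent on an open set, and on $M$ by Lemma \ref{lem-uc}. This contradiction shows that $\theta\neq\vartheta$ at $x_0$.
\end{proof}

By \eqref{eq-T} and Lemma \ref{lem-crit}, $P$ and $Q$ have definite Hessians at their critical points. Hence each has exactly two critical points, and its other levels are spheres.

Let $\Sigma=\Sigma_c=Q^{-1}(c)$ be a regular level. Along it, set
\[
\ell=|T-S|,\qquad \nu=\frac{T-S}{\ell},\qquad p=\langle T,\nu\rangle,\qquad q=\langle S,\nu\rangle .
\]
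Then $p-q=\ell>0$. Since $T$ and $S$ have the same component tangent to $\Sigma$,
\[
r^2:=p^2+\theta^2=q^2+\vartheta^2>0 .
\]
That component has length $\sqrt{1-r^2}<1$. So $F|_\Sigma$ and $G|_\Sigma$ are immersions into the bases. By \eqref{eq-PQ}, they induce the same metric $\sigma$. The vectors
\[
\eta=\frac{pN-\theta\,df(\nu)}{r},\qquad \tilde\eta=\frac{\vartheta\,dg(\nu)-q\widetilde N}{r}
\]
are horizontal, and are unit normals of these immersions. Let $L,\widetilde L$ be the corresponding second fundamental forms.

Take a $\sigma$-geodesic of $\Sigma$ with velocity $X$. The accelerations of its images under $f$ and $g$ are
\[
L(X,X)\eta+\Hess_\sigma t(X,X)\,\partial_t\quad\text{and}\quad
\widetilde L(X,X)\tilde\eta+\Hess_\sigma t(X,X)\,\partial_t .
\]
Their components along $df(\nu)$ and $dg(\nu)$ agree, being intrinsic to $M$. Their normal components are $A(X,X)$ and $B(X,X)$. Thus, on $T\Sigma$,
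\begin{equation}\label{eq-hess}
\Hess_\sigma t=\frac{\theta L+\vartheta\widetilde L}{r\ell},
\end{equation}
and $A=\frac pr L+\theta\Hess_\sigma t$, $B=-\frac qr\widetilde L+\vartheta\Hess_\sigma t$. Substituting \eqref{eq-hess} in the last two equalities, we get
\begin{equation}\label{eq-AB}
2r\ell\,(A\pm B)=\bigl(\ell^2+(\theta\pm\vartheta)^2\bigr)(L\pm\widetilde L)\quad\text{on }T\Sigma .
\end{equation}

From now on, $\beta$ and $\Gamma$ refer to $(T\Sigma,\sigma)$. By \eqref{eq-ham}, $\beta(B,B)=\beta(A,A)>0$. Since $M$ is simply connected and the regular set of $Q$ is connected, we can choose $\widetilde N$ on all of $M$ so that $B|_{T\Sigma}\in\Gamma$ on every regular level. By continuity, this is the choice made in Lemma \ref{lem-crit} at the critical points of $P$ and $Q$. Now \eqref{eq-AB} gives
\begin{equation}\label{eq-cone}
L+\widetilde L\in\Gamma,\qquad \beta(L-\widetilde L,L+\widetilde L)=0 .
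\end{equation}

\begin{lemma}[Herglotz type formula]\label{lem-herglotz}
On every regular level $\Sigma$,
\[
\int_\Sigma\frac{\theta-\vartheta}{r\ell}\,\beta(L-\widetilde L,L-\widetilde L)\,dV_\sigma=0 .
\]
In particular, $L=\widetilde L$ if $\theta-\vartheta$ has no zeros on $\Sigma$.
\end{lemma}

\begin{proof}
Put $D=L-\widetilde L$. Both bases are Einstein, so the contracted Codazzi equations say that $(\tr D)\sigma-D$ is divergence free. Hence $\int_\Sigma\beta(D,\Hess_\sigma t)\,dV_\sigma=0$. By \eqref{eq-cone},
\[
\beta(D,L)=-\beta(D,\widetilde L)=\tfrac12\beta(D,D),
\]
and the formula follows from \eqref{eq-hess}. The last assertion follows from \eqref{eq-lorentz} and \eqref{eq-cone}.
\end{proof}

Call a nondegenerate interval $I$ of regular values of $Q$ \emph{good} if $L=\widetilde L$ on $\Sigma_c$ for all $c\in I$. It may contain its endpoints, where derivatives are taken to be one-sided. On these levels, \eqref{eq-AB} and \eqref{eq-hess} show that
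\begin{equation}\label{eq-k}
L>0,\qquad \Hess_\sigma t=kL,\qquad k:=\frac{\theta+\vartheta}{r\ell}.
\end{equation}
By Lemma \ref{lem-cauchy}, there are isometries $\Phi_c:Y\to\widetilde Y$ with $G=\Phi_c\circ F$ on $\Sigma_c$ and $d\Phi_c(\eta)=\tilde\eta$. Each $\Phi_c$ is determined by its action on one frame, and this frame and its image can be chosen smoothly in $c$. So $\Phi_c$ is smooth in $c$, and
\[
K_c:=d\Phi_c^{-1}(\partial_c\Phi_c)
\]
is a smooth family of Killing fields of $Y$.

At the points of $\Sigma_c$ we have $dG=d\Phi_c(dF+K_c\,dQ)$. Insert this in \eqref{eq-PQ} and cancel the nonzero factor $dQ$ to obtain
\begin{equation}\label{eq-main}
dP=2F^*K_c^\flat+|K_c|^2\,dQ\qquad\text{at the points of }\Sigma_c .
\end{equation}
Set $Z=\nu/\ell$, so that $dQ(Z)=1$. Then
\begin{equation}\label{eq-lapse}
\langle dF(Z),\eta\rangle=-\frac{\theta}{r\ell},\qquad\langle dG(Z),\tilde\eta\rangle=\frac{\vartheta}{r\ell}.
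\end{equation}
We identify $T\Sigma_c$ with its image under $dF$. As $dP=2\,dt$ on $T\Sigma_c$, these equalities give
\begin{equation}\label{eq-K}
K_c=\grad_\sigma t+k\eta\qquad\text{along }F|_{\Sigma_c}.
\end{equation}

The field $K_c$ has no zeros on $F(\Sigma_c)$. Indeed, at a zero we would have $k=0$, and $dP=0$ by \eqref{eq-main}, contradicting Lemma \ref{lem-crit}. Call the critical points of $t|_{\Sigma_c}$ \emph{poles}. At a pole $k\neq0$, so the Hessian in \eqref{eq-k} is definite.

\begin{lemma}\label{lem-killing}
On a good interval, $K_c=\kappa(c)K$, where $\kappa$ is smooth and has no zeros, and $K$ is a fixed static Killing field which is not parallel. Moreover, on each level $\Sigma_c$ of the interval,
\begin{equation}\label{eq-key}
\frac{\theta-\vartheta}{2r\ell}\,dK^\flat(\eta,X)=\frac{\kappa'(c)}{\kappa(c)}\,\langle K,X\rangle\qquad\forall X\in T\Sigma_c,
\end{equation}
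and the $1$-form $dK^\flat(\eta,\cdot)$ is nonzero on a dense subset of $\Sigma_c$.
\end{lemma}

\begin{proof}
\emph{Step 1: each $K_c$ is static.} Let $\mu=*(K_c^\flat\wedge dK_c^\flat)$. By \eqref{eq-K}, $dK_c^\flat$ vanishes on $T\Sigma_c$, so it is divisible by $\eta^\flat$ along $F(\Sigma_c)$. Thus $\iota_\eta\mu=0$ there. Also $\iota_{K_c}\mu=0$. Together with (K1), this shows that the pullback of $\mu$ to $\Sigma_c$ is closed and annihilated by $\grad_\sigma t$. It is therefore invariant under the gradient flow of $t|_{\Sigma_c}$.

Near a pole, this flow is an exponential contraction in one time direction. If $n\ge4$, an invariant form of degree $n-3$ must then vanish near the pole. If $n=3$, then $\mu$ is a constant, and it vanishes at the pole because $K_c$ is parallel to $\eta$ there. In both cases, since $\iota_\eta\mu=0$, the form $\mu$ vanishes at the points of $F(\Sigma_c)$ near a pole. There $K_c$ is transversal to $F(\Sigma_c)$, so $\mu\equiv0$ by (K3).

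\emph{Step 2: the direction of $K_c$ is constant.} Let $J=\partial_cK_c$. Regard \eqref{eq-main} as an identity on $Q^{-1}(I)$, with $c=Q$. Its exterior derivative is
\begin{equation}\label{eq-d}
F^*dK_c^\flat=dQ\wedge F^*\bigl(\tfrac12\,d|K_c|^2-J^\flat\bigr)\qquad\text{at the points of }\Sigma_c .
\end{equation}
Take the exterior product with $F^*K_c^\flat$ and use Step 1. It follows that $K_c^\flat\wedge(\frac12d|K_c|^2-J^\flat)$ vanishes on $T\Sigma_c$. By \eqref{eq-static}, so does $K_c^\flat\wedge d|K_c|^2$. Hence, away from the poles,
\[
J=\psi K_c+j\eta
\]
for smooth functions $\psi,j$ on $\Sigma_c$. The Killing equations for $J$ and $K_c$ give
\[
X(\psi)\langle K_c,X\rangle=j\,L(X,X)\qquad\forall X\in T\Sigma_c .
\]
Since $n-1\ge2$, we can take $X\ne0$ orthogonal to $K_c$. As $L>0$, we get $j=0$, and then $d\psi=0$. So, for a constant $\psi$, the Killing field $J-\psi K_c$ vanishes on a piece of hypersurface. By (K2), it vanishes on $Y$. This holds for all $c$, and $K_c\not\equiv0$. Therefore $K_c=\kappa(c)K$ with $\kappa\ne0$.

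\emph{Step 3: proof of \eqref{eq-key}.} Evaluate \eqref{eq-d} on $(Z,X)$, and use $d|K_c|^2=-\iota_{K_c}dK_c^\flat$. This gives
\[
\kappa\,dK^\flat\bigl(dF(Z)+\tfrac12K_c,\,X\bigr)=-\kappa'\langle K,X\rangle .
\]
As $dK^\flat$ vanishes on $T\Sigma_c$, only the normal component of $dF(Z)+\frac12K_c$ contributes. By \eqref{eq-lapse} and \eqref{eq-K}, this component is $(\vartheta-\theta)/(2r\ell)$, which proves \eqref{eq-key}.

\emph{Step 4: $K$ is not parallel.} Otherwise, $\kappa$ is constant by \eqref{eq-key}, and we may assume $Y=Y_0\times\R$ and $K=\partial_x$. Compose $g$ with $\Phi_{c_0}^{-1}\times\mathrm{id}$ for some $c_0\in I$. On $Q^{-1}(I)$, the $Y_0$-components of $F$ and $G$ then agree, and their $x$-components satisfy $dx_G=dx_F+\kappa\,dQ$. Combined with \eqref{eq-main}, this gives
\[
dx_G=\frac{(1-\kappa^2)\,dx_F+2\kappa\,dt}{1+\kappa^2},\qquad
d\tau=\frac{2\kappa\,dx_F-(1-\kappa^2)\,dt}{1+\kappa^2}.
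\]
This linear transformation is orthogonal. So $f$ and $g$ are congruent on an open set, and hence on $M$ by Lemma \ref{lem-uc}, a contradiction.

Finally, suppose that $dK^\flat(\eta,\cdot)$ vanishes on an open subset of $\Sigma_c$. Then $\nabla K=0$ at its points. The field $K$ cannot be tangent to $F(\Sigma_c)$ throughout this subset, since then $0=\langle\nabla_KK,\eta\rangle=L(K,K)>0$. So $K$ is parallel by (K3), which we have just excluded.
\end{proof}

Lemma \ref{lem-herglotz} gives no information on a level where $\theta-\vartheta$ changes sign. Identity \eqref{eq-key} shows that there is no such level.

\begin{lemma}\label{lem-all}
The interval $(\min Q,\max Q)$ is good.
\end{lemma}

\begin{proof}
We first prove the following claim. \emph{Let $c$ be an endpoint of a good interval $I$, with $c\in I$. Suppose that $\theta-\vartheta$ has a zero on $\Sigma_c$, but none on the other levels of $I$. Then $\theta=\vartheta$ and $Z(\theta-\vartheta)<0$ on all of $\Sigma_c$.}

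By continuity, $\theta-\vartheta$ does not change sign on $\Sigma_c$. So its restriction to $\Sigma_c$ vanishes to second order at any zero. The tangential part of $K$ is a nonzero multiple of $\grad_\sigma t$, whose zeros are nondegenerate. Thus \eqref{eq-key} forces $\kappa'(c)=0$. By the last assertion of Lemma \ref{lem-killing}, $\theta=\vartheta$ on $\Sigma_c$. Differentiating \eqref{eq-key} along $Z$, we now obtain
\begin{equation}\label{eq-key2}
\frac{Z(\theta-\vartheta)}{2r\ell}\,dK^\flat(\eta,X)=\frac{\kappa''(c)}{\kappa(c)}\,\langle K,X\rangle\qquad\forall X\in T\Sigma_c .
\end{equation}

On $\Sigma_c$ we have $p^2=q^2$ and $p\ne q$, so $q=-p$. Hence $S=-T$ at a pole. A pole is thus a critical point of $P$, and $B=A$ there by Lemma \ref{lem-crit}. By \eqref{eq-T},
\[
Z(\theta-\vartheta)=-A(T-S,Z)=-A(\nu,\nu)<0\qquad\text{at each pole}.
\]
The left side of \eqref{eq-key2} is therefore nonzero somewhere near a pole, so $\kappa''(c)\ne0$. Then \eqref{eq-key2} shows that $Z(\theta-\vartheta)\neq0$ away from the poles as well. Since $\Sigma_c$ is connected, the claim follows.

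At the critical points of $Q$ we have $\Hess Q=(\theta-\vartheta)A$. So $\theta-\vartheta$ is positive at the minimum and negative at the maximum. Let $c_1$ be the lowest level containing a zero of $\theta-\vartheta$; it is a regular value. By Lemma \ref{lem-herglotz} and continuity, $(\min Q,c_1]$ is good. By the claim, $\theta-\vartheta<0$ on all levels slightly above $c_1$.

Suppose that some higher level contains a zero, and let $c_2$ be the lowest one. Then $(c_1,c_2]$ is good. The claim implies that $\theta-\vartheta>0$ just below $\Sigma_{c_2}$, which is absurd. So all zeros lie on $\Sigma_{c_1}$, and Lemma \ref{lem-herglotz} applies to every other regular level.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If $f$ and $g$ are congruent, then $\widetilde Y$ is isometric to $Y$ by the uniqueness of the de Rham decomposition. Assume that they are not. By Lemmas \ref{lem-killing} and \ref{lem-all}, after composing $g$ with an isometry we have $\widetilde Y=Y$ and
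\[
G=\varphi_{s(Q)}\circ F,\qquad s'=\kappa,
\]
on the regular set of $Q$. Here $\varphi$ is the flow of a non-parallel static Killing field $K$, and $w\circ F>0$ on that set.

We have $w\circ F>0$ at the critical points of $Q$ too. There $\theta\neq0$, so $F$ is a local diffeomorphism, and a zero of $K$ would be isolated. But $\nabla K$ has rank at most $2<n$ by \eqref{eq-static} and continuity, so (K2) excludes isolated zeros. Hence $w\circ G=w\circ F>0$ on $M$.

As $M$ is simply connected, the pullbacks of the closed form $K^\flat/w^2$ by $F$ and $G$ have primitives $x$ and $y$ on $M$. We choose them so that $y=x+s(Q)$ on the regular set. Put
\[
u=\frac{x+y}2,\qquad v=\frac{x-y}2 .
\]
Then $G=\varphi_{-2v}\circ F$ and $F^*K^\flat=w^2(du+dv)$ on $M$. On the regular set, $2\,dv=-\kappa\,dQ$, and \eqref{eq-main} becomes $dP=2\kappa w^2du$.

The levels of $P$ and $Q$ are connected, so $u=U(P)$ and $v=V(Q)$. The functions $U,V$ are smooth up to the endpoints of their domains. Indeed, in Morse coordinates, a smooth radial function is a smooth function of the squared radius \cite{Wh}. The preceding identities give
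\[
4w^2\,U'(P)\,V'(Q)=-1
\]
on a dense set, hence on $M$. Replacing $K$ by $-K$ if necessary, we have $U'>0>V'$. Define $a=\frac12U^{-1}$ and $b=-\frac12V^{-1}$. Then $a',b'>0$, and
\[
P=2a(u),\qquad Q=-2b(v),\qquad a'(u)b'(v)=w^2 .
\]
So $t=a(u)-b(v)$ and $\tau=a(u)+b(v)$. That is, $g$ is a static partner of $f$.

Next we show that $\lambda\ne0$, and that \emph{$K$ satisfies condition {\rm(c)} of Theorem \ref{th2}}. Use $F$ to identify a neighborhood of the minimum point of $Q$ with a neighborhood of a point $y_0\in Y$. The leaf $\mathcal Z$ of $K^\perp$ through $y_0$ is given by $x=x(y_0)$. On it, $v$ has a nondegenerate extremum at $y_0$, and
\[
w^2=a'\bigl(x(y_0)-v\bigr)\,b'(v).
\]
Thus $w|_{\mathcal Z}$ is a smooth function of $v$. Since $w$ is invariant under the flow of $K$, we get $dw=0$ at $y_0$, and so $\nabla K=0$ there. Moreover, the Hessian of $w$ at $y_0$ annihilates $K$, and on $K^\perp$ it is either definite or zero.

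Suppose that $\lambda=0$. The function $w|_{\mathcal Z}$ is constant on the boundary of a small ball around $y_0$, so it has a local extremum. This is also a local extremum of $w$ in $Y$. By \eqref{eq-static}, $\log w$ is harmonic, hence constant on an open set. Then $K$ is parallel, a contradiction.

So $\lambda\ne0$. As $\Delta\log w=-\lambda$, the Hessian of $w$ at $y_0$ is definite on $K^\perp$. At that point,
\begin{equation}\label{eq-hessw}
\tfrac12\Hess w^2(X,X)=-R(X,K,K,X),
\end{equation}
which gives condition (c).

It remains to show that (a) and (b) exclude each other. If $\lambda\neq0$, the kernel of the Ricci tensor of $Y\times\R$ is $\R\partial_t$. Hence every isometry of $Y\times\R$ changes the height only by a sign and a constant. If a static partner were congruent to $f$, then $u$ or $v$ would be constant. By \eqref{eq-model}, $F^*K^\flat$ would then be a constant multiple of $dt$. So a Killing field of the form $K+c\,\partial_t$ would be normal to $f$ and nowhere zero along it. This forces $A=0$, contrary to strict convexity.
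\end{proof}

\section{Non-Rigid Hypersurfaces and Applications}\label{sec4}

\begin{proof}[Proof of Theorem \ref{th2}]
Clearly (b) implies (a), and we showed in the proof of Theorem \ref{th1} that (a) implies (c).

Assume (c), and normalize $w(y_0)=1$. All planes containing $K(y_0)$ have curvature of the same sign $\epsilon$. Thus $\lambda\ne0$, and its sign is $\epsilon$. Let $\mathcal Z$ be a small piece of the leaf of $K^\perp$ through $y_0$, with normal coordinates $z$ centered at $y_0$. Near $y_0$, the map $(z,x)\mapsto\varphi_x(z)$ is a chart in which
\[
h=h_{\mathcal Z}+w(z)^2dx^2 .
\]
By \eqref{eq-hessw}, the function $\rho=-\epsilon\log w^2$ has a nondegenerate minimum on $\mathcal Z$ at $y_0$, with value $0$. We may assume that $\rho>0$ at the other points of the closure of $\mathcal Z$.

Let $\chi(s)=e^s-s-5$. The plane domain
\[
\mathcal D=\{(s_1,s_2):\ \chi(s_1)+\chi(s_2)\le0\}
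\]
is compact and contained in $(-9,3)^2$. For small $\delta>0$, let $a$ solve
\[
a'=\exp\bigl(\epsilon\delta^2\chi(a/\delta)\bigr),\qquad a(0)=0,
\]
on $[-20\delta,20\delta]$. As $\delta\to0$, the function $s\mapsto a(\delta s)/\delta$ converges smoothly to the identity. Let $M_\delta\subset\mathcal Z\times(-20\delta,20\delta)^2$ be defined by $w(z)^2=a'(u)a'(v)$, that is, by
\begin{equation}\label{eq-example}
\delta^{-2}\rho(z)+\chi\bigl(a(u)/\delta\bigr)+\chi\bigl(a(v)/\delta\bigr)=0 .
\end{equation}
On $M_\delta$, consider the maps
\[
f=\bigl(\varphi_{u+v}(z),\,a(u)-a(v)\bigr),\qquad
g=\bigl(\varphi_{u-v}(z),\,a(u)+a(v)\bigr).
\]

After dilation by $1/\delta$, the set $M_\delta$ converges smoothly to
\[
\tfrac12\Hess\rho|_{y_0}(z,z)+\chi(u)+\chi(v)=0 .
\]
This is a compact regular level set of a function with positive definite Hessian. The dilated ambient metric converges to the Euclidean one. The dilated maps $f$ and $g$ converge to the linear isomorphisms $(z,u,v)\mapsto(z,u\pm v,u\mp v)$. So, for small $\delta$, both are analytic embeddings of a sphere with definite second fundamental form. By construction, $g$ is a static partner of $f$, and they induce the same metric.

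By \eqref{eq-example}, the map $(a(u),a(v))/\delta$ takes $M_\delta$ onto $\mathcal D$. The points $(0,-8)$ and $(-8,0)$ belong to $\mathcal D$. Hence the height of $f$ ranges over an interval of length at least $16\delta$. On the other hand, $\chi$ is convex, so $\chi((s_1+s_2)/2)\le0$ on $\mathcal D$, which gives $-10<s_1+s_2<4$. Hence the height of $g$ ranges over an interval of length less than $14\delta$. Since $\lambda\neq0$, isometries of $Y\times\R$ preserve this length. Thus the images of $f$ and $g$ are not congruent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Suppose that condition (c) of Theorem \ref{th2} holds. We saw that $\lambda\neq0$. By (K4), the leaf of $K^\perp$ through $y_0$ is a totally geodesic hypersurface. This settles the first and last cases.

The Codazzi equation of the leaf gives $R(X_1,K,X_2,X_3)=0$ whenever $X_1,X_2,X_3\perp K$. Suppose that $Y$ is K\"ahler, with complex structure $\mathcal J$. Take $X\neq0$ orthogonal to $K$ and $\mathcal JK$. Then
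\[
R(X,K,K,X)=R(X,K,\mathcal JK,\mathcal JX)=0,
\]
contrary to (c).

If $Y$ is symmetric, then (c) says that $K(y_0)$ lies in no flat plane, so $Y$ has rank one and is irreducible. An irreducible symmetric space with a totally geodesic hypersurface has constant curvature, by a theorem of Iwahori (see \cite{BO}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $K$ be a Killing field of $\q^n_\epsilon$ with $K\ne0$ and $\nabla K=0$ at some point. Up to a constant factor, $K$ is the infinitesimal translation $\partial_x$ along a geodesic $\gamma$. Conversely, each such field is static, has length $\cosh d$ or $\cos d$, and satisfies condition (c). The constant factor can be absorbed by rescaling $u$ and $v$. So the characterization follows from Theorem \ref{th1} and its proof, and the existence statement follows from Theorem \ref{th2}.

The map $(u,v)\mapsto(u+v,\,a(u)-b(v))$ is a local diffeomorphism. Hence the hypersurface locally satisfies an equation $w^2=\Psi(x,t)$. Off $\gamma\times\R$, the forms $dw,dx,dt$ are independent, so this equation is regular there. The infinitesimal rotations about $\gamma\times\R$ preserve $w$, $x$ and $t$, and vanish on $\gamma\times\R$. They are therefore tangent to the hypersurface everywhere. By compactness, it is invariant under $SO(n-1)$.
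\end{proof}

\begin{remark}
Theorem \ref{th1} does not extend to arbitrary Hadamard bases. Write a geodesic sphere of $\h^n\times\R$ as the double graph $t=\pm\phi$ over a ball $\Omega$. Let $\tilde\phi$ be a small perturbation of $\phi$, supported in the interior of $\Omega$, with a different maximum. The metric $\tilde h=h+d\phi^2-d\tilde\phi^2$ is negatively curved and equals $h$ outside $\Omega$. In $(\h^n,\tilde h)\times\R$, the double graph of $\tilde\phi$ is isometric to the original sphere. This space also contains a copy of that sphere far from $\Omega$, and the two have height ranges of different lengths. The perturbation is an arbitrary small function of $n$ variables, so no description like that of Definition \ref{def} is possible.
\end{remark}

\begin{remark}
Compactness is used to produce a critical point of $Q$, and to make its levels closed so that Lemma \ref{lem-herglotz} applies. Our results do not cover the complete noncompact hypersurfaces also considered in \cite{dL}, nor the case $n=2$.
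\end{remark}

\end{document}
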